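\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wt}{\widetilde}

\title[An Elementary Approach to the Broken Ray Transform]{An Elementary Approach to the Broken Ray Transform with Flat Reflecting Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{44A12, 45Q05, 53C65}
\keywords{inverse problems, integral geometry, broken ray transform}

\begin{document}

\begin{abstract}
We give short proofs of Hubenthal's injectivity and stability theorems for the attenuated broken ray transform on a convex domain in $\R^n$ whose reflecting boundary is flat. The known proof of injectivity for analytic weights rests on analytic microlocal analysis. Ours uses the Fourier slice identity, the Leibniz rule and weak compactness. From a nonzero function we form a sequence of modulated derivatives with a nonzero weak limit, and on this limit the transform acts as multiplication by the weight. Stability is obtained from Plancherel's theorem by freezing coefficients, directly for $C^2$ attenuations and without a parametrix.
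\end{abstract}

\maketitle

\section{Introduction \label{sec:intro}}

This paper concerns the recovery of a function from its attenuated integrals along billiard trajectories. Our aim is to show that, for flat mirrors, the basic uniqueness and stability theorems follow from elementary Fourier analysis. The model for the problem is the weighted x-ray transform
\begin{equation*}
X_w f(x,\theta)=\int_{\R} w(x+t\theta,\theta)f(x+t\theta)\,dt .
\end{equation*}
If $X_wf=0$, then Fubini's theorem gives the Fourier slice identity
\begin{equation}\label{eq:slice0}
\int_{\R^n} e^{-ix\cdot\xi}\,w(x,\theta)f(x)\,dx=0,\qquad \xi\perp\theta .
\end{equation}
For $w=1$ this proves injectivity at once. For variable weights, Markoe and Quinto \cite{MQ} gave an elementary proof of injectivity on functions of small support, while Boman \cite{Boman} showed that injectivity can fail for a smooth positive weight.

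Analytic weights behave better. Boman and Quinto \cite{BQ} proved support theorems for them, and Frigyik, Stefanov, and Uhlmann \cite{FSU} proved injectivity for incomplete families of curves whose conormals cover the cotangent bundle. The proof in \cite{FSU} locates the analytic wavefront set of $f$ by means of special sequences of cutoffs and complex stationary phase. Mazzucchelli, Salo, and Tzou \cite{MST} later removed the special cutoffs and treated much more general transforms, using FBI transforms and analytic Fourier integral operators. See \cite{JR2} for a recent survey.

Integrals over broken rays arise in the work of Eskin \cite{Eskin} on domains with obstacles and of Kenig and Salo \cite{KS} on the Calder\'on problem with partial data; see also \cite{JR1}. When the mirrors are flat, a broken ray unfolds into a line. This was exploited by Ilmavirta \cite{Ilm}, and by Hubenthal for the square \cite{Hub1} and for convex domains in $\R^n$ \cite{Hub2}. The last paper is the closest to ours, and it is its two theorems that we reprove. There, injectivity is obtained by unfolding and then invoking the analytic microlocal argument of \cite{FSU}. Stability is obtained from a pseudodifferential parametrix for the normal operator.

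We keep the unfolding and replace the rest. A nonzero compactly supported $f$ is not analytic, so it has derivatives which are far larger than all the preceding ones. We normalize such derivatives, translate a nearly maximal frequency $\xi_k$ to the origin, and pass to a weak limit $F\neq0$. For any fixed $\eta\in\R^n$, the frequency $\xi_k+\eta$ is orthogonal to a direction $\theta_k$, and we can make $\theta_k$ converge to the direction $\theta_0$ of one given ray orthogonal to $\lim\xi_k/|\xi_k|$. In the limit, therefore, the restriction $\xi\perp\theta$ in \eqref{eq:slice0} disappears. The identity then says that $w(\cdot,\theta_0)F=0$ near the ray, which leads to a contradiction.

Several ingredients are borrowed. Playing analyticity against compact support is the strategy of \cite{FSU}. Controlling high derivatives by the Leibniz rule and Cauchy estimates is the classical route to analytic regularity \cite{MN}, and our choice of $\xi_k$ is in the spirit of Zalcman's rescaling lemma \cite{Zal}. For stability we use the expansion in spherical harmonics of Calder\'on and Zygmund \cite{CZ}, together with the usual freezing of coefficients and compactness argument. No result of \cite{FSU, Hub1, Hub2, MST} is used in the proofs.

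The paper is arranged as follows. In \S\ref{sec:main} we fix notation, unfold the rays, and state the theorems. Injectivity is proved in \S\ref{sec:inj}. Stability is proved in \S\ref{sec:stab}, which is independent of \S\ref{sec:inj}.

\section{Statement of Main Results \label{sec:main}}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain with smooth boundary and outer unit normal $\nu$, and let $E\subset\partial\Omega$ be open. We assume that each component of $\partial\Omega\setminus E$ lies in a hyperplane. Thus $\partial\Omega$ is flat near each of its points outside $\overline E$. Put
\begin{equation*}
\Gamma_-=\{(x,\theta)\in\partial\Omega\times\Sp \,|\, \nu(x)\cdot\theta<0\},\qquad d\Sigma=|\nu(x)\cdot\theta|\,dS(x)\,d\theta .
\end{equation*}
The billiard map $T$ is a diffeomorphism of $\Gamma_-$ which preserves $d\Sigma$ \cite{Tab}.

A \emph{broken ray} is a unit speed billiard trajectory $\gamma:[0,L]\to\overline\Omega$ whose successive boundary points $p_0,\dots,p_{N+1}$ satisfy $p_0,p_{N+1}\in E$ and $p_1,\dots,p_N\notin E$. We call $[p_j,p_{j+1}]$ its $j$th segment, and we identify $\gamma$ with its initial vector in $\Gamma_-$. Since $E$ is open, nearby vectors also define broken rays, which follow $\gamma$ closely and reflect at most $N$ times. We say that $\gamma$ \emph{sees} $(y,v)\in\Omega\times\Sp$ if it passes through $y$ in a direction orthogonal to $v$. Given a continuous real attenuation $\sigma$ on $\overline\Omega\times\Sp$, the broken ray transform is
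\begin{equation*}
I_{\sigma,E}f(\gamma)=\int_0^L w_\gamma(t)f(\gamma(t))\,dt,\qquad
w_\gamma(t)=\exp\Big(-\int_0^t\sigma(\gamma(s),\dot\gamma(s))\,ds\Big).
\end{equation*}
Functions $f$ are always extended by zero to $\R^n$.

If $\gamma$ reflects at a point of $\partial E$, some of its neighbors stop near that point. The following terminology keeps track of this.

\begin{definition}
Let $q\ge1$ be the first index with $p_q\in\overline E$. The \emph{head} of $\gamma$ is its part from $p_0$ to $p_q$. The \emph{tail} is the union of the remaining segments, and is empty if $q=N+1$. For a compact $S\subset\Omega$, we call $\gamma$ \emph{$S$-admissible} if its tail misses $S$.
\end{definition}

In \cite{Hub2}, $\gamma$ is called \emph{regular} with respect to $K\Subset\Omega$ if $I_{\sigma,E}f$ is smooth near $\gamma$ for all smooth $f$ supported in $K$. The \emph{visible set} $\mathcal M$ consists of those $y$ such that every $(y,v)$ is seen by a regular ray with at most $M_{max}$ reflections.

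\begin{lemma}\label{lem:regular}
The tail of a regular ray misses $\inte K$.
\end{lemma}

\begin{proof}
Since $p_q\in\overline E$ and $T^q$ is a homeomorphism, $\gamma$ is a limit of broken rays that stop after exactly $q$ segments. Let $f\in C_0^\infty(\inte K)$. By continuity, $I_{\sigma,E}f(\gamma)$ equals the integral of $w_\gamma f$ over the head, so the integral over the tail is zero. As $w_\gamma>0$ and we may take any $f\geq0$, the claim follows.
\end{proof}

We now recall the unfolding of \cite{Hub2}. Let $\gamma$ be $S$-admissible, and suppose that its $i$th segment passes through $y\in S$ with direction $\theta_0$. Then $i<q$. Let $\ell_0$ be the oriented line carrying this segment. For $1\le j<q$, let $r_j$ be the reflection across the hyperplane that agrees with $\partial\Omega$ near $p_j$. Define isometries $R_0,\dots,R_{q-1}$ by $R_i=\Id$ and $R_j=r_jR_{j-1}$.

Each oriented line $\ell$ near $\ell_0$ carries the $i$th segment of a broken ray $\gamma_\ell$, and $\ell\mapsto\gamma_\ell$ is a local diffeomorphism. By the reflection law and convexity, the $j$th segment of $\gamma_\ell$ is $R_j\ell\cap\overline\Omega$ for $j<q$, and the intervals $\ell\cap R_j^{-1}\Omega$ follow one another along $\ell$ without overlap. Any later segments are close to the tail of $\gamma$ and hence miss $S$. So for $f$ supported in $S$ and $\ell$ with direction $\theta$,
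\begin{equation}\label{eq:unfold}
I_{\sigma,E}f(\gamma_\ell)=\int_\ell \wt w(x,\theta)\wt f(x)\,ds(x),\qquad \wt f=\sum_{j=0}^{q-1}f\circ R_j .
\end{equation}
Here, for $x\in\ell\cap R_j^{-1}\Omega$, the number $\wt w(x,\theta)>0$ is the value of $w_{\gamma_\ell}$ at the point $R_jx$ of the $j$th segment. Since $y\notin R_j^{-1}S$ for $j\ne i$, we have
\begin{equation}\label{eq:same}
\wt f=f\quad\text{near } y .
\end{equation}

The weight $\wt w$ is defined on an open subset of $\R^n\times\Sp$. We say that $\gamma$ has \emph{analytic weight} if $\wt w$ is real analytic there for $\ell$ close to $\ell_0$, possibly after division by a positive function of $\ell$. This does not depend on $y$, because a different $i$ only moves the picture by an isometry. The condition holds whenever $\wt w$ is analytic in the sense of \cite{Hub2}, for instance if $\sigma\equiv0$.

\begin{theorem}\label{thm:inj}
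Let $S\subset\Omega$ be compact, and suppose that every $(y,v)\in S\times\Sp$ is seen by an $S$-admissible broken ray with analytic weight. Then $I_{\sigma,E}$ is injective on $L^2(S)$.

In particular, if the regular rays have analytic weight and $\mathcal M_0\Subset\mathcal M$, then $I_{\sigma,E}$ is injective on the functions in $L^2(\mathcal M_0)$ supported in $\inte K$.
\end{theorem}

\begin{remark}
The second assertion is \cite[Theorem 1]{Hub2}. It follows from the first and Lemma \ref{lem:regular}, with $S=\supp f$. We have read the hypothesis that $K$ restricts the support of $f$ as $\supp f\subset\inte K$, because the definition of regularity tests nothing outside $\inte K$ and is vacuous when $K$ has no interior. By the first assertion, this reading is immaterial for rays whose tails miss $\overline K$. These include all rays without a tail, which are the only ones treated by the proof in \cite{Hub2}.
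\end{remark}

For stability we assume, as is implicit in \cite{Hub2}, that only finitely many hyperplanes occur. Fix $M_{max}$ and an open set $\Omega'\subset\Omega$. By a \emph{cutoff} we mean a real $\alpha\in C_0^2(\Gamma_-)$ such that every vector at which $\alpha\ne0$ is a broken ray with at most $M_{max}$ reflections whose tail misses $\Omega'$. The normal operator is
\begin{equation*}
\mathcal N_{\sigma,E,\alpha}=(\alpha I_{\sigma,E})^*(\alpha I_{\sigma,E}),
\end{equation*}
where $\alpha I_{\sigma,E}$ acts from $L^2(\Omega)$ to $L^2(\Gamma_-,d\Sigma)$.

\begin{theorem}\label{thm:stab}
Let $\sigma\in C^2(\overline\Omega\times\Sp)$, let $\alpha$ be a cutoff, and let $\mathcal M_0\Subset\Omega'$ be measurable. Suppose that every $(y,v)\in\overline{\mathcal M_0}\times\Sp$ is seen by a ray at which $\alpha\neq0$, and that $\alpha I_{\sigma,E}$ is injective on $L^2(\mathcal M_0)$.
\begin{enumerate}
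\item[(a)] There is $C>0$ such that, for all $f\in L^2(\mathcal M_0)$,
\begin{equation}\label{eq:stab}
C^{-1}\|f\|_{L^2}\le\|\mathcal N_{\sigma,E,\alpha}f\|_{H^1(\Omega')}\le C\|f\|_{L^2}.
\end{equation}
\item[(b)] The estimate \eqref{eq:stab} holds with a uniform constant for all attenuations and cutoffs in a $C^2$ neighborhood of $(\sigma,\alpha)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The case $\Omega'=\Omega$ is \cite[Theorem 2]{Hub2}, under the standing assumption of \cite[\S4.1]{Hub2} that $\alpha$ is a sum of terms each supported on rays with one fixed sequence of mirrors. Indeed, that assumption rules out tails where $\alpha\ne0$. For a cutoff supported on arbitrary regular rays, Lemma \ref{lem:regular} allows $\Omega'=\inte K$, and the lower bound then holds a fortiori with the $H^1(\Omega)$ norm. In that generality we claim the upper bound only on $\inte K$.
\end{remark}

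\begin{example}
If $\sigma$ is real analytic near $\overline\Omega\times\Sp$, then every admissible ray has analytic weight, even when $E$ is merely smooth. To see this, start the integral of $\sigma$ not at $E$ but at a fixed hyperplane crossing the first segment transversally. This divides $\wt w$ by a positive function of $\ell$. What remains involves only integrals of $\sigma$ between fixed hyperplanes, or from such a hyperplane to the current point, and these are analytic in $(x,\theta)$.
\end{example}

\section{Injectivity of $I_{\sigma,E}$ for Analytic Weights \label{sec:inj}}

We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $\partial_v=v\cdot\nabla_x$, and $\langle\cdot,\cdot\rangle$ denotes the bilinear pairing of distributions with test functions. Throughout this section $f\in L^2(S)$ is nonzero, and is normalized by $\|f\|_{L^1}=1$. We first choose the orders of differentiation and the frequencies.

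\begin{lemma}\label{lem:select}
For each integer $k\ge1$ there are $m_k\ge1$ and $\xi_k\in\R^n$ with $|\xi_k|>k$ such that
\begin{equation}\label{eq:big}
c_k:=|\xi_k|^{m_k}|\widehat f(\xi_k)|>k^{m_k}m_k!
\end{equation}
and, for all $\xi\in\R^n$,
\begin{align}
|\xi|^{j}|\widehat f(\xi)|&\le k^jj!\qquad (0\le j<m_k),\label{eq:low}\\
|\xi|^{m_k}|\widehat f(\xi)|&\le c_k\big(1+\big||\xi|-|\xi_k|\big|\big)^2.\label{eq:top}
\end{align}
\end{lemma}

\begin{proof}
The inequality in \eqref{eq:low} holds for $j=0$. If it held for all $j$, summing the exponential series would give $|\widehat f(\xi)|\le2e^{-|\xi|/(2k)}$. Then $f$ would be real analytic with compact support, hence zero. So let $m=m_k$ be the first $j$ for which it fails, say at $\xi=\zeta$.

The function $h(\xi)=|\xi|^m|\widehat f(\xi)|$ is continuous, and $h(\xi)\le k^{m-1}(m-1)!\,|\xi|$. Hence
\begin{equation*}
h(\xi)\big(1+\big||\xi|-|\zeta|\big|\big)^{-2}
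\end{equation*}
attains its maximum at some point $\xi_k$. Comparison with $\zeta$ gives $h(\xi_k)\ge h(\zeta)>k^mm!$. This is \eqref{eq:big}, and it forces $|\xi_k|>km$. Comparison with an arbitrary $\xi$ gives \eqref{eq:top}, because $1+|r-t|\le(1+|r-s|)(1+|s-t|)$ for real $r,s,t$.
\end{proof}

The bounds \eqref{eq:low} and \eqref{eq:top} are radial, so they also hold for $f\circ R$, where $R$ is any isometry. Put $v_k=\xi_k/|\xi_k|$ and
\begin{equation*}
\Lambda_ku=c_k^{-1}e^{-ix\cdot\xi_k}\,\partial_{v_k}^{m_k}u .
\end{equation*}
By \eqref{eq:top} and the definition of $c_k$,
\begin{equation}\label{eq:bounded}
\big|\big(\Lambda_k(f\circ R)\big)\widehat{\phantom{f}}(\eta)\big|\le(1+|\eta|)^2,\qquad |\widehat{\Lambda_kf}(0)|=1 .
\end{equation}
In particular $\Lambda_k(f\circ R)$ is bounded in $H^{-n-2}(\R^n)$. Letting $k\to\infty$ along a subsequence, we may assume that $v_k\to v$ and that $\Lambda_kf$ converges weakly in $H^{-n-2}$ to some $F$. All these distributions are supported in $S$. Testing against a function equal to $1$ near $S$ gives $|\widehat F(0)|=1$, so that
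\begin{equation}\label{eq:F}
\emptyset\ne\supp F\subset S .
\end{equation}

\begin{proposition}\label{prop:vanish}
Let $y\in S$, and let $\gamma$ be an $S$-admissible broken ray with analytic weight which sees $(y,v)$. If $I_{\sigma,E}f=0$ almost everywhere near $\gamma$, then $F=0$ near $y$.
\end{proposition}

\begin{proof}
Unfold $\gamma$ at $y$ as in \eqref{eq:unfold}, with $\theta_0\perp v$. Division by a positive function of $\ell$ does not affect the vanishing of \eqref{eq:unfold}, so we may take $\wt w$ to be analytic. By \eqref{eq:bounded}, after passing to a further subsequence, $\Lambda_k\wt f$ has a weak limit $\wt F$ in $H^{-n-2}$. By \eqref{eq:same}, $\wt F=F$ near $y$.

\emph{Step 1: the slice identity.} Let $\wt S=\bigcup_jR_j^{-1}S$. Choose $\rho\in C_0^\infty(\R^n)$ equal to $1$ near $\ell_0\cap\wt S$, with $\wt w$ analytic near $\supp\rho\times\{\theta_0\}$. Let $\pi_\theta$ be the orthogonal projection onto $\theta^\perp$, and put $\beta_\theta(x)=\beta(\pi_\theta(x-y))$, where $\beta\in C_0^\infty(\R^n)$ and $\beta(0)=1$. We take $\supp\beta$ small and $\theta$ close to $\theta_0$. Then the lines of direction $\theta$ in $\supp\beta_\theta$ are close to $\ell_0$, and $\rho=1$ near $\wt S\cap\supp\beta_\theta$.

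For any $m\geq0$, $e\in\Sp$ and $\zeta\in\R^n$, the function $\partial_e^m(\beta_\theta e^{-ix\cdot\pi_\theta\zeta})$ is constant on lines of direction $\theta$. Therefore \eqref{eq:unfold} and Fubini's theorem give
\begin{equation}\label{eq:slice}
\int \rho(x)\wt w(x,\theta)\wt f(x)\;\partial_e^m\big(\beta_\theta(x)e^{-ix\cdot\pi_\theta\zeta}\big)\,dx=0
\end{equation}
for almost every $\theta$ near $\theta_0$. By continuity this holds for every $\theta$ near $\theta_0$.

Now fix $\eta\in\R^n$ and let $\zeta_k=\xi_k+\eta$. Since $|\xi_k|\to\infty$, we have $\zeta_k/|\zeta_k|\to v$. The normalized projections $\theta_k$ of $\theta_0$ onto $\zeta_k^\perp$ thus satisfy
\begin{equation*}
\theta_k\perp\zeta_k,\qquad\theta_k\to\theta_0 .
\end{equation*}
Apply \eqref{eq:slice} with $(\theta,\zeta,e,m)=(\theta_k,\zeta_k,v_k,m_k)$, move the derivatives onto $\rho\wt w\wt f$, and expand by the Leibniz rule. Derivatives of $\rho$ do not contribute. Writing $m=m_k$, we obtain
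\begin{equation}\label{eq:leibniz}
\sum_{j=0}^{m}\binom mj\big\langle\partial_{v_k}^{m-j}\wt f,\;e^{-ix\cdot\zeta_k}\varphi_{k,j}\big\rangle=0,\qquad
\varphi_{k,j}=\rho\,\beta_{\theta_k}\,\partial_{v_k}^j\wt w(\cdot,\theta_k).
\end{equation}

\emph{Step 2: only the term $j=0$ survives.} The functions $\varphi_{k,j}$ are supported in $\supp\rho$. Cauchy's estimates for $\wt w$ bound their $C^{n+1}$ norms, and so give
\begin{equation*}
\|\widehat{\varphi_{k,j}}\|_{L^1}\le C^{j+1}j!
\end{equation*}
with $C$ independent of $j$ and $k$. For $1\leq j\leq m$, the Fourier transform of $\partial_{v_k}^{m-j}\wt f$ is bounded by $q\,k^{m-j}(m-j)!$, by \eqref{eq:low}. We insert these bounds in \eqref{eq:leibniz}, using $|\langle u,e^{-ix\cdot\zeta}\varphi\rangle|\le\|\widehat u\|_{L^\infty}\|\widehat\varphi\|_{L^1}$, and divide by $c_k$. In view of \eqref{eq:big},
\begin{equation*}
\big|\big\langle\Lambda_k\wt f,\;e^{-ix\cdot\eta}\varphi_{k,0}\big\rangle\big|
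\le qC\,\frac{k^mm!}{c_k}\sum_{j=1}^m\Big(\frac Ck\Big)^j\longrightarrow0 .
\end{equation*}

On the other hand, $\varphi_{k,0}$ converges in $C_0^\infty$ to $\varphi=\rho\beta_{\theta_0}\wt w(\cdot,\theta_0)$, which does not depend on $\eta$. Hence $\widehat{\varphi\wt F}(\eta)=0$ for every $\eta\in\R^n$, that is, $\varphi\wt F=0$. Since $\varphi(y)\ne0$, we conclude that $F=\wt F=0$ near $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
Suppose that $f\ne0$ and $I_{\sigma,E}f=0$. Construct $v$ and $F$ as above, and use \eqref{eq:F} to pick $y\in\supp F\subset S$. By hypothesis, some $S$-admissible ray with analytic weight sees $(y,v)$. Proposition \ref{prop:vanish} then gives $y\notin\supp F$, a contradiction.
\end{proof}

\section{Stability \label{sec:stab}}

Let $S=\overline{\mathcal M_0}$ and $\mathcal N=\mathcal N_{\sigma,E,\alpha}$. An \emph{amplitude} is a function $A\in W^{2,\infty}(\Omega'\times\R\times\Sp)$, and its norm in this space is written $\|A\|$. We associate with it the operator
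\begin{equation*}
P_Af(x)=\int_{\Sp}\int_\R A(x,t,\theta)f(x+t\theta)\,dt\,d\theta,\qquad x\in\Omega'.
\end{equation*}
The direct and the reflected parts of $\mathcal N$ are both of this form.

\begin{proposition}\label{prop:normal}
There is a finite set of isometries $R$, independent of $(\sigma,\alpha)$, such that for $f\in L^2(S)$
\begin{equation}\label{eq:normal}
\mathcal Nf=\sum_RP_{A_R}(f\circ R)\quad\text{in }\Omega'.
\end{equation}
The amplitudes $A_R$ depend continuously on $(\sigma,\alpha)\in C^2\times C^2$, and $A_R(x,0,\theta)=0$ for $R\ne\Id$. The function $a(x,\theta)=A_{\Id}(x,0,\theta)$ is nonnegative. It is positive if $x\in S$ and $(x,\theta)$ lies on a ray at which $\alpha\ne0$.
\end{proposition}

\subsection{The Normal Operator}

\begin{proof}[Proof of Proposition \ref{prop:normal}]
The map $(\gamma,s)\mapsto(\gamma(s),\dot\gamma(s))$ is injective away from boundary points. It carries $d\Sigma\,ds$ to $dx\,d\theta$, by a change of variables on the first segment and the invariance of $d\Sigma$ on the others. Since the rays with $\alpha\neq0$ have bounded length, $\alpha I_{\sigma,E}$ is bounded by the Cauchy--Schwarz inequality, and
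\begin{equation*}
\mathcal Nf(x)=\int_{\Sp}\alpha(\gamma)^2w_\gamma(s)\int w_\gamma(s+t)f(\gamma(s+t))\,dt\,d\theta .
\end{equation*}
Here $(\gamma,s)$ is determined by $(\gamma(s),\dot\gamma(s))=(x,\theta)$, and the integrand is zero if there is no such ray. If $\alpha(\gamma)\neq0$ and both $x$ and $\gamma(s+t)$ lie in $\Omega'$, then both lie on the head. So $\gamma(s+t)=R(x+t\theta)$, where $R$ is the product of the reflections met between these two points. Only finitely many such products exist.

Fix $\chi\in C_0^\infty(\Omega')$ with $\chi\geq0$ and $\chi=1$ on $S$. Define
\begin{equation}\label{eq:amp}
A_R(x,t,\theta)=\alpha(\gamma)^2\,w_\gamma(s)\,w_\gamma(s+t)\,\chi(\gamma(s+t))
\end{equation}
if $\gamma(s+t)$ is defined and the product of reflections is $R$, and $A_R=0$ otherwise. This gives \eqref{eq:normal} and the assertions about $t=0$.

It remains to check the regularity of $A_R$. Let $\mathcal O$ be the set of $(x,\theta)\in\Omega'\times\Sp$ lying on rays with $\alpha\ne0$. Neighboring rays repeat the reflections of a head, and any further segments they have stay close to the tail and so miss $\supp\chi$. Thus $\mathcal O$ is open and $A_R$ is $C^2$ for $(x,\theta)\in\mathcal O$. The rays that meet $\supp\chi$ and reflect at most $M_{max}$ times lie in a fixed compact subset of $\Gamma_-$, on which the relevant iterates of $T$ have bounded derivatives. So the derivatives of \eqref{eq:amp} up to order two are bounded in terms of $\|\sigma\|_{C^2}$ and $\|\alpha\|_{C^2}$, and $|A_R|+|\nabla A_R|\le C|\alpha(\gamma)|$.

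Moreover, $\alpha(\gamma)\to0$ as $(x,\theta)$ approaches a boundary point of $\mathcal O$ in $\Omega'\times\Sp$. Otherwise a subsequence of the rays would converge to a ray with $\alpha\neq0$ through that point, and the point would belong to $\mathcal O$. Hence $A_R$ and $\nabla A_R$ remain locally Lipschitz, with the same bounds, when extended by zero, and $A_R\in W^{2,\infty}$. Finally, if $(\sigma',\alpha')$ is $\delta$-close to $(\sigma,\alpha)$ in $C^2$, then subtracting the two expressions \eqref{eq:amp} on $\mathcal O\cup\mathcal O'$ gives $\|A_R'-A_R\|\le C\delta$.
\end{proof}

\subsection{An Estimate for $P_A$}

Suppose first that the amplitude is a function $b\in C^1(\Sp)$ of $\theta$ alone. Then $P_b$ is the convolution on $\R^n$ with $\big(b(z/|z|)+b(-z/|z|)\big)|z|^{1-n}$. The Fourier transform of $\int f(x+t\theta)\,dt$ is $2\pi\delta(\theta\cdot\xi)\widehat f(\xi)$, and therefore
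\begin{equation}\label{eq:multiplier}
\widehat{P_bf}(\xi)=\frac{2\pi}{|\xi|}\,\mu_\xi(b)\widehat f(\xi),\qquad \mu_\xi(b)=\int_{\Sp\cap\xi^\perp}b .
\end{equation}
For $n=2$ the last integral is a sum over two points. By the trace theorem, $\mu_\xi$ is a bounded functional on $H^1(\Sp)$. By rotation invariance, its norm $\kappa$ does not depend on $\xi$.

\begin{lemma}\label{lem:PA}
Let $B\subset\R^n$ be a ball. Then $\|P_Af\|_{H^1(\Omega')}\le C\|A\|\,\|f\|_{L^2}$ for $f\in L^2(B)$. If $f_k\to0$ weakly in $L^2(B)$, then
\begin{equation*}
\limsup_k\|P_Af_k\|_{H^1(\Omega')}\le2\pi\kappa\,\sup_{x}\|A(x,0,\cdot)\|_{H^1(\Sp)}\,\limsup_k\|f_k\|_{L^2}.
\end{equation*}
\end{lemma}

\begin{proof}
Call an operator from $L^2(B)$ to $L^2(\Omega')$ \emph{weakly singular} if its kernel is bounded by $C\|A\|\,|x-x'|^{1-n}$. By Schur's test such an operator has norm $O(\|A\|)$. It is also compact, being a norm limit of operators with bounded kernels. Polar coordinates show that $P_A$ is weakly singular, so we only need to study $\nabla P_A$.

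Write $A=A_0(x,\theta)+tA_1(x,t,\theta)$, where $A_1$ and its first derivatives are $O(\|A\|)$. With $\omega=(x'-x)/|x'-x|$, the kernel of $P_{tA_1}$ is
\begin{equation*}
\sum_\pm\pm|x-x'|^{2-n}A_1(x,\pm|x-x'|,\pm\omega),
\end{equation*}
so $\nabla P_{tA_1}$ is weakly singular. For smooth $f$ we have $\nabla P_{A_0}f=P_{\nabla_xA_0}f+P_{A_0}\nabla f$, and $P_{\nabla_xA_0}$ is weakly singular as well.

To bound the last term, let $\{e_l\}$ be an orthonormal basis of $H^1(\Sp)$ consisting of spherical harmonics, and expand $A_0(x,\theta)=\sum_la_l(x)e_l(\theta)$. Then $P_{A_0}\nabla f=\sum_la_l\nabla P_{e_l}f$ pointwise. Since $\sum_l|\mu_\xi(e_l)|^2=\kappa^2$, the Cauchy--Schwarz inequality, \eqref{eq:multiplier} and Plancherel's theorem give
\begin{align*}
\|P_{A_0}\nabla f\|^2_{L^2(\Omega')}&\le\Big(\sup_x\sum_l|a_l(x)|^2\Big)\sum_l\|\nabla P_{e_l}f\|_{L^2(\R^n)}^2\\
&=(2\pi\kappa)^2\sup_x\|A_0(x,\cdot)\|^2_{H^1(\Sp)}\,\|f\|_{L^2}^2 .
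\end{align*}
Both assertions follow by density, because compact operators send weakly null sequences to null sequences.
\end{proof}

\subsection{Freezing the Coefficients}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Proposition \ref{prop:normal} and Lemma \ref{lem:PA} give the upper bound in \eqref{eq:stab}. They also show that $\mathcal N:L^2(S)\to H^1(\Omega')$ depends continuously on $(\sigma,\alpha)$ in operator norm, so (b) follows from (a).

Suppose that the lower bound fails. Then there are $f_k\in L^2(\mathcal M_0)$ with $\|f_k\|_{L^2}=1$ and $\mathcal Nf_k\to0$ in $H^1(\Omega')$. Any weak limit $f$ satisfies $\|\alpha I_{\sigma,E}f\|^2=(\mathcal Nf,f)=0$, so $f_k\to0$ weakly by injectivity. The amplitudes $A_{\Id}-a$ and $A_R$, $R\neq\Id$, vanish at $t=0$. Hence Lemma \ref{lem:PA} yields $P_af_k\to0$ in $H^1(\Omega')$.

Fix $y\in S$ and let $b=a(y,\cdot)\geq0$. Every $(y,v)$ is seen by a ray with $\alpha\ne0$, so $\mu_v(b)>0$ for all $v\in\Sp$. By continuity and \eqref{eq:multiplier}, there is $c>0$ with
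\begin{equation}\label{eq:frozen}
\|\nabla P_bg\|_{L^2(\R^n)}\ge c\|g\|_{L^2}
\end{equation}
for all compactly supported $g\in L^2$. Take smooth functions $\phi,\psi$ with values in $[0,1]$, supported in a ball of radius $\epsilon$ about $y$ contained in $\Omega'$, such that $\phi=1$ near $y$ and $\psi=1$ near $\supp\phi$. With $g_k=\phi f_k$, we have
\begin{equation*}
P_bg_k=(1-\psi)P_bg_k+(\psi P_ag_k-\phi P_af_k)+\phi P_af_k+P_{\psi(b-a)}g_k .
\end{equation*}

The gradients of the first three terms tend to zero in $L^2(\R^n)$. For the first, this is because the kernel of $\nabla(1-\psi)P_b\phi$ is square integrable. The second term is $P_Af_k$ with $A=a(x,\theta)\big(\psi(x)\phi(x+t\theta)-\phi(x)\big)$, which vanishes at $t=0$. The third was treated above. The amplitude of the fourth term is $O(\epsilon)$ in $H^1(\Sp)$, uniformly in $x$. So \eqref{eq:frozen} and Lemma \ref{lem:PA} give
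\begin{equation*}
c\limsup_k\|g_k\|_{L^2}\le C\epsilon\limsup_k\|g_k\|_{L^2},
\end{equation*}
with $C$ independent of $\epsilon$. For small $\epsilon$ this forces $g_k\to0$. Thus $f_k\to0$ in $L^2$ near every point of the compact set $S$, contradicting $\|f_k\|_{L^2}=1$.
\end{proof}

\section{Conclusion \label{sec:conclusion}}

In the proof of injectivity, flatness serves only to make the unfolded function a finite sum of isometric copies of $f$, which all obey the same radial bounds on the Fourier side. Analyticity of the weight enters only through Cauchy's estimates in $x$. The argument is global: it uses the visibility of every direction over $\supp f$, and it does not reproduce the wavefront set statements and local support theorems of \cite{FSU, MST}. It would be interesting to know whether those admit equally elementary proofs, and whether the method extends to curved mirrors.

\begin{thebibliography}{99}

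\bibitem{Boman} J. Boman, \emph{An example of non-uniqueness for a generalized Radon transform}, J. Anal. Math. 61 (1993), 395--401.

\bibitem{BQ} J. Boman and E. T. Quinto, \emph{Support theorems for real-analytic Radon transforms}, Duke Math. J. 55 (1987), 943--948.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On a problem of Mihlin}, Trans. Amer. Math. Soc. 78 (1955), 209--224.

\bibitem{Eskin} G. Eskin, \emph{Inverse boundary value problems in domains with several obstacles}, Inverse Problems 20 (2004), 1497--1516.

\bibitem{FSU} B. Frigyik, P. Stefanov, and G. Uhlmann, \emph{The X-ray transform for a generic family of curves and weights}, J. Geom. Anal. 18 (2008), 89--108.

\bibitem{Hub1} M. Hubenthal, \emph{The broken ray transform on the square}, J. Fourier Anal. Appl. 20 (2014), 1050--1082.

\bibitem{Hub2} M. Hubenthal, \emph{The broken ray transform in $n$ dimensions with flat reflecting boundary}, Inverse Probl. Imaging 9 (2015), 143--161; arXiv:1310.7156.

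\bibitem{Ilm} J. Ilmavirta, \emph{A reflection approach to the broken ray transform}, Math. Scand. 117 (2015), 231--257.

\bibitem{JR1} S. R. Jathar and J. Railo, \emph{Survey on broken ray transforms}, arXiv:2410.04908.

\bibitem{JR2} S. R. Jathar and J. Railo, \emph{Double fibration transforms: geometry and microlocal analysis}, arXiv:2611.01760.

\bibitem{KS} C. Kenig and M. Salo, \emph{The Calder\'on problem with partial data on manifolds and applications}, Anal. PDE 6 (2013), 2003--2048.

\bibitem{MQ} A. Markoe and E. T. Quinto, \emph{An elementary proof of local invertibility for generalized and attenuated Radon transforms}, SIAM J. Math. Anal. 16 (1985), 1114--1119.

\bibitem{MST} M. Mazzucchelli, M. Salo, and L. Tzou, \emph{A general support theorem for analytic double fibration transforms}, arXiv:2306.05906.

\bibitem{MN} C. B. Morrey and L. Nirenberg, \emph{On the analyticity of the solutions of linear elliptic systems of partial differential equations}, Comm. Pure Appl. Math. 10 (1957), 271--290.

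\bibitem{Tab} S. Tabachnikov, \emph{Billiards}, Panoramas et Synth\`eses 1, Soci\'et\'e Math\'ematique de France, 1995.

\bibitem{Zal} L. Zalcman, \emph{A heuristic principle in complex function theory}, Amer. Math. Monthly 82 (1975), 813--817.

\end{thebibliography}

\end{document}
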